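# Square-root law and logarithmic funnels for energy harvesting in biased exciton chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve asymptotically the model of energy harvesting in a biased exciton chain that Vlaming, Malyshev, and Knoester studied numerically. All dipole-dipole couplings are kept, the temperature is arbitrary, and the bias may be linear or concave. For a gentle bias with a large total drop, we prove that the harvesting time is the sum of two terms with explicit coefficients. One is proportional to the drop, and the other is inversely proportional to the slope at the trap. For a linear bias on $N$ sites, the globally optimal slope is proportional to $(W_0/\Gamma N)^{1/2}$ and the shortest harvesting time to $(N/W_0\Gamma)^{1/2}$, where $W_0$ and $\Gamma$ are the scattering and quenching amplitudes. The dependence on the bias is nonmonotonic throughout the range $1/N\ll\Gamma/W_0\ll N$. A logarithmic funnel harvests in a time of order $\ln N/W_0$, and no concave profile achieves a smaller order.

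## I. Introduction

Photosynthetic antennas guide absorbed energy to a reaction center along a sequence of decreasing excitation energies [1]. The same principle can be used in molecular wires and in arrays of quantum dots. One would then like to know how steep the gradient should be, what shape it should have, and how the answers depend on the length of the system.

Vlaming, Malyshev, and Knoester [2] examined the first question for a strongly coupled chain that is excited at its upper end and quenched at its lower end. They solved a Pauli master equation numerically for 50 sites at zero temperature. An optimal bias appeared when quenching was comparable to or slower than phonon scattering. They explained it qualitatively: a bias pushes the lowest states onto the trap, but it also slows the relaxation toward them. A sequel extended the calculations to finite temperature [3].

Later work on tilted chains with pure dephasing gave a phenomenological estimate of an optimal field [4] and an approximate formula for the current [5]. Site energies have been optimized numerically, both to suppress radiative loss [6] and to maximize the flux [7]. For infinite superlattices, hopping between Wannier-Stark states is known to give a drift velocity that decreases as an inverse power of the field [8,9]. To our knowledge, no formula for the harvesting time or the optimal bias has been derived for the model of Ref. [2].

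Here we derive such formulas, prove that the optimum is global, and show that a curved bias does much better than any linear one. The main difficulty is that we need the trap amplitude of individual eigenstates of a long-range Hamiltonian. We obtain it from a lattice version of the relation between the mean force and the slope of a wave function at a wall [10]. We combine this with a factorization of the kind used for Toeplitz matrices [11]. We also use two standard tools, phase-space measures [12] and averaging by occupation measures [13].

Section II defines the Hamiltonian, and Sec. III the kinetics and its range of validity. In Sec. IV we state and prove the harvesting law and then optimize the bias. Section V summarizes the results.

## II. Model Hamiltonian

We set $\hbar$, $k_B$, and the nearest-neighbor coupling $J$ equal to one. Let $U|n\rangle=|n+1\rangle$ be the shift on the infinite lattice. The Hamiltonian of the chain $n=1,\dots,N$ is $H=K+V$, where $V$ is diagonal and $K$ is the restriction to the chain of

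$$
\mathcal K=\sum_{l\ge1}j_l\,(2-U^l-U^{-l}). \tag{1}
$$

For $j_l=l^{-3}$ this is the disorder-free model of Ref. [2], with energy measured from the band bottom. Everything below also holds for nearest-neighbor coupling, $j_l=\delta_{l1}$.

The dispersion is $\varepsilon(k)=2\sum_l j_l(1-\cos lk)$, and the bandwidth is $B=\varepsilon(\pi)$. Write $\varepsilon(k)=F(u)$ with $u=2-2\cos k$. Then

$$
F'(u)>0,\qquad 0\le -F''(u)\le \frac1{2u}\qquad(0<u\le4). \tag{2}
$$

For nearest neighbors, $F(u)=u$. In the dipolar case, insert $l^{-3}=\frac12\int_0^\infty t^2e^{-lt}dt$ and sum over $l$. With $\lambda=2\cosh t-2\ge t^2$, this gives

$$
F'(u)=\frac12\int_0^\infty\frac{t^2\,d\lambda}{(u+\lambda)^2},\qquad
-F''(u)\le\int_0^\infty\frac{\lambda\,d\lambda}{(u+\lambda)^3}=\frac1{2u}.
$$

Thus $\varepsilon$ is smooth on $(0,\pi)$, with $\varepsilon'>0$ there. We denote its inverse by $q(E)$, and set $q=0$ for $E\le0$ and $q=\pi$ for $E\ge B$.

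Throughout, $C$ denotes positive constants that depend only on the couplings, the phonon spectral density, and the temperature. Since $\sum_l lj_l<\infty$, every diagonal operator $\chi$ obeys

$$
\|[\mathcal K,\chi]\|\le C\sup_n|\chi_{n+1}-\chi_n|. \tag{3}
$$

We call the bias *concave* if $V_1=0$ and the steps $\Delta_n=V_{n+1}-V_n$ satisfy $\Delta_1\ge\dots\ge\Delta_{N-1}\ge0$. The total drop is $D=V_N$. For positive steps we measure the curvature by

$$
\xi=\max_n\big(\Delta_{n+1}^{-1}-\Delta_n^{-1}\big).
$$

The linear bias of Ref. [2] has $\Delta_n=\Delta$, $D=(N-1)\Delta$, and $\xi=0$. When needed, we continue $V$ beyond the chain by repeating the end steps. Then

$$
|\Delta_n/\Delta_{n+l}-1|\le\xi\,|l|\,\Delta_n . \tag{4}
$$

So when $\xi\to0$, the steps are asymptotically equal across any bounded range of site energies.

Let $|s\rangle=\sum_nc_{sn}|n\rangle$ be any real orthonormal eigenbasis of $H$. The energies satisfy $0\le E_s\le D+B$.

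## III. Transport and trapping models

### A. Formalism

Following Ref. [2], the populations obey

$$
\dot P_s=-(\gamma+\Gamma c_{s1}^2)P_s+\sum_r(W_{sr}P_r-W_{rs}P_s),\qquad P_s(0)=c_{sN}^2 . \tag{5}
$$

Here $\gamma\ge0$ is a uniform loss rate. State-dependent radiative decay is treated at the end of Sec. IV D.

### B. Exciton scattering rates

The rate from $s$ to $r$ is

$$
W_{rs}=W_0\,w(E_s-E_r)\,O_{rs},\qquad O_{rs}=\sum_nc_{rn}^2c_{sn}^2 .
$$

For $\omega>0$, we have $w(\omega)=S(\omega)[1+n(\omega)]$ and $w(-\omega)=S(\omega)n(\omega)$, where $n(\omega)$ is the Bose factor at temperature $T\ge0$. We assume that $S$ is bounded, continuous, and positive on $(0,\infty)$, and that $S(\omega)/\omega$ has a finite limit at zero. Then $w$ is bounded and continuous. The choice $S=\omega^3e^{-\omega/\omega_c}$ of Ref. [2] is included.

Since $\sum_rO_{rs}=1$, the overlaps define a probability distribution for the released energy $\omega=E_s-E_r$. Write $\omega=(E_s-V_n)-(E_r-V_n)$. Both $\|(E_s-V)|s\rangle\|$ and $\|(H-V_n)|n\rangle\|$ are at most $B$, so

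$$
\sum_rO_{rs}(E_s-E_r)^2\le4B^2. \tag{6}
$$

In particular, the cooling power $p_s=\sum_rO_{rs}\,\omega w(\omega)$ satisfies $|p_s|\le C$ for every profile.

### C. Harvesting time

Let $m_s=\int_0^\infty P_s\,dt$. The survival time is $\bar\tau=\sum_sm_s$, and the yield is

$$
\eta=\Gamma\sum_sm_sc_{s1}^2=1-\gamma\bar\tau .
$$

The harvesting time $\tau$ is $\bar\tau$ at $\gamma=0$. It is finite. Indeed, by the Perron-Frobenius theorem the ground state is simple and positive, so it is quenched and every other state can relax into it.

For a function $\Phi$ of energy, put

$$
(\mathcal L\Phi)_s=\sum_rO_{rs}\,w(E_s-E_r)\,[\Phi(E_r)-\Phi(E_s)].
$$

Multiplying Eq. (5) by $\Phi(E_s)$, summing, and integrating over time gives the exact balance

$$
\sum_sm_s\big[(\gamma+\Gamma c_{s1}^2)\Phi(E_s)-W_0(\mathcal L\Phi)_s\big]=\sum_sc_{sN}^2\Phi(E_s). \tag{7}
$$

### D. Validity of the formalism

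Our theorems concern Eq. (5). For a nondegenerate spectrum, such an equation describes the weak-coupling limit at fixed $N$ [14]. Multiplying $W_0$, $\Gamma$, and $\gamma$ by a common factor only rescales time and preserves all our hypotheses, so these rates may be taken as small as that limit requires.

As a physical guide, not used in the proofs, the level widths should be smaller than the level spacings. This means $\Gamma\ll1$ and $W_0\|w\|_\infty\ll\Delta_{N-1}$. The second condition makes the descent time found below much longer than the ballistic time, which is of order $N$. The laws $N^{1/2}$ and $\ln N$ therefore count phonon scattering times, and do not imply motion faster than ballistic.

## IV. Results and discussion

### A. The harvesting law

Two constants enter. The first is the mean cooling power of a uniformly filled band,

$$
Q=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi|\omega|\,S(|\omega|)\,dk\,dk',\qquad \omega=\varepsilon(k)-\varepsilon(k'). \tag{8}
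$$

The second is built from the geometric mean

$$
G(E)=\exp\Big[\frac1\pi\int_0^\pi\ln|\varepsilon(k)-E|\,dk\Big].
$$

We set $G_0=G(0)$ and, for $T>0$,

$$
G_T=\frac{T\int_0^\pi e^{-\varepsilon(k)/T}\,dk}{\int_0^B e^{-E/T}\,\sin q(E)\,G(E)^{-1}\,dE}. \tag{9}
$$

We write $x\simeq y$ for $x/y\to1$.

**Theorem 1.** *Fix $S$ and $T\ge0$. Consider any sequence of concave profiles and rates such that*

$$
\Delta_1\to0,\qquad \xi\to0,\qquad D\to\infty,\qquad \Gamma\Delta_1^2\le W_0D^2. \tag{10}
$$

*Then*

$$
\boxed{\;\tau\simeq t_d+t_c,\qquad t_d=\frac{D}{W_0Q},\qquad t_c=\frac{G_T}{\Gamma\Delta_1}.\;} \tag{11}
$$

*If $\gamma t_d$ stays bounded, then, with $\theta=(1-e^{-\gamma t_d})/\gamma$,*

$$
\bar\tau\simeq\frac{\theta+t_c}{1+\gamma t_c},\qquad \eta=\frac{e^{-\gamma t_d}}{1+\gamma t_c}+o(1). \tag{12}
$$

As a function of $\gamma$, the yield is the Laplace transform of the trapping time of the lossless chain. On the scale $\tau$, that time is therefore a fixed descent time $t_d$ plus an exponentially distributed capture time of mean $t_c$.

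The descent time does not depend on temperature. This agrees with the numerical observation that thermal effects are marginal at large bias [3]. For nearest-neighbor coupling, $G(E)=1$ on the band, so

$$
G_0=1,\qquad G_T=I_0(2/T)/I_1(2/T),
$$

where $I_0$ and $I_1$ are modified Bessel functions. If in addition $S=\omega^3$ for $\omega\le B$, then $Q=18$.

To prove the theorem we determine the quenching rates, then the relaxation, and finally combine them through Eq. (7).

### B. Quenching rates

The first lemma relates the amplitude at an end of the chain to the mean force. It allows steps of either sign, so it applies at both ends.

**Lemma 1.** *Let $V$ be any real profile with $V_1=0$, and let $\psi$ be a real normalized eigenvector of energy $E$. Let $L\le N$ be an integer, suppose that $|V_{n+1}-V_n|\le d$ for $n<L$, and assume $\delta=d+1/L\le1$. Put $\phi_n=[1-(n-1)/L]_+\psi_n$. Then*

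$$
\tilde G\,\psi_1^2=\sum_n(V_{n+1}-V_n)\phi_n\phi_{n+1}+O\big(L^{-1}+\delta^{19/18}\big), \tag{13}
$$

*where $\tilde G=\tilde G(E,\delta)\ge F'(4)$. In particular, $\psi_1^2\le C\delta$. If $\delta\to0$ and $0\le E\to E_*\in[0,B]$, then $\tilde G\to G(E_*)$.*

*Proof.* We work on the half-line $n\ge1$. Let $A$ be the restriction of $\mathcal K-E$ to it, and let $U$ now be the one-sided shift. By Eq. (3), the vector $\varrho=(A+V)\phi$ has norm $O(1/L)$.

From $U^*AU=A$ and $UU^*=1-|1\rangle\langle1|$ we obtain $[A,U]=|1\rangle\langle1|AU$. Denote the sum in Eq. (13) by $f$. Taking the expectation of $[A+V,U]$ in $\phi$ gives

$$
-\phi_1\langle1|AU\phi\rangle=f+O(1/L). \tag{14}
$$

To evaluate the left side, we first remove the singularity of $F'$ at zero. Put $u_0=\delta^{4/9}$. Let $\tilde F$ equal $F$ on $[u_0,4]$, and continue it to the real line by its tangents. By Eq. (2), $\tilde F'\ge F'(4)$ and $|\tilde F''|\le1/(2u_0)$. On $[0,4]$, the difference $\tilde F-F$ lies between $0$ and $u_0/2$ and vanishes for $u\ge u_0$. As a function of $k$ it is supported on a set of measure $O(u_0^{1/2})$, so

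$$
\|\tilde F-F\|_2\le Cu_0^{5/4}=C\delta^{5/9}.
$$

Define $v$ by $\tilde F(v)=E$, and put

$$
b(k)=\frac{\tilde F(u)-E}{u-v}=\int_0^1\tilde F'\big(v+t(u-v)\big)\,dt .
$$

Then $b\ge F'(4)$ and $|b'(k)|\le1/u_0$. Expand $\ln b=\sum_l\beta_le^{ilk}$ and set $g(z)=\exp(\beta_0/2+\sum_{l\ge1}\beta_lz^l)$. On the unit circle, $|g|^2=b$.

Define $\tilde G=g(0)^2=e^{\beta_0}$ and $y(z)=g(0)/g(z)$. The bounds on $b$ and Parseval's identity give

$$
\|y\|_\infty\le C\tilde G^{1/2},\qquad \|y'\|_2\le\|y\|_\infty\|(\ln g)'\|_2\le C\tilde G^{1/2}/u_0 .
$$

Identify a vector $\phi$ with the function $\sum_n\phi_nz^{n-1}$, so that $U$ is multiplication by $z$. Write $y=|1\rangle+Uh$. Then

$$
\langle1|AU\phi\rangle=\langle y,AU\phi\rangle-\langle h,A\phi\rangle .
$$

In the first term, use $\varepsilon-E=(2-v-z-z^{-1})|g|^2+(F-\tilde F)$ with $z=e^{ik}$. Since $\bar y|g|^2=g(0)g$, the first part contributes

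$$
g(0)\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,g(z)(2-v-z-z^{-1})\,z\,\phi(z)=-\tilde G\phi_1 .
$$

The second part contributes $O(\tilde G^{1/2}\delta^{5/9})$.

For the term containing $h$, use $A\phi=\varrho-V\phi$, the bound $|V_n|\le dn$ for $n\le L$, and $\sum_nn^2h_n^2=\|y'\|_2^2$. This gives

$$
|\langle h,A\phi\rangle|\le C\tilde G^{1/2}(L^{-1}+d/u_0)\le C\tilde G^{1/2}\delta^{5/9}.
$$

With $Y=\tilde G^{1/2}|\psi_1|$, Eq. (14) becomes $Y^2=f+O(L^{-1}+Y\delta^{5/9})$. Since $|f|\le d$, we first get $Y\le C\delta^{1/2}$, and then Eq. (13).

It remains to find the limit of $\tilde G$. For $E\ge0$ we have $b\le B/u$. This is immediate when $v<0$, and follows from concavity and $\tilde F(0)\ge0$ when $v\ge0$. Hence dominated convergence applies to $\ln b$, and

$$
b(k)\to\frac{|\varepsilon(k)-E_*|}{|2\cos q(E_*)-2\cos k|}
$$

almost everywhere. The logarithm of the denominator integrates to zero over $[0,\pi]$, so $\tilde G\to G(E_*)$. The same bounds show that $G$ is continuous and positive on $[0,B]$. ∎

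High states are hardly quenched at all.

**Lemma 2.** *For a concave profile and $E_s\ge4B$, we have $|c_{s1}|\le C\Delta_1/E_s^2$.*

*Proof.* Write $\psi=|s\rangle$ and $E=E_s$, and let $\chi=(1-4V/E)_+$. On the support of $\chi$ we have $E-V-B\ge E/2$. Therefore, by Eq. (3),

$$
\tfrac E2\|\chi\psi\|^2\le\langle\chi\psi,(E-H)\chi\psi\rangle=-\langle\chi\psi,[K,\chi]\psi\rangle\le C\frac{\Delta_1}{E}\|\chi\psi\|.
$$

Since $|\psi_1|\le\|\chi\psi\|$, the claim follows. ∎

### C. Intraband relaxation

Define the continuous function

$$
\kappa(E)=\frac{\sin q(E)}{q(E)\,G(E)}\quad(0<E\le B),
$$

with $\kappa(0)=1/G(0)$ and $\kappa=0$ above $B$.

**Lemma 3.** *Assume the first three conditions in Eq. (10). Take any sequence of eigenstates with*

$$
E_s\to e_+\in[0,\infty],\qquad E_s-D\to e_-\in[-\infty,B],
$$

*and put $q_\pm=q(e_\pm)$. Then:*

*(i) $c_{s1}^2/\Delta_1\to\kappa(e_+)$.*

*(ii) The distribution of $E_s-E_r$ with weights $O_{rs}$ converges weakly to that of $\varepsilon(k)-\varepsilon(k')$. Here $k$ and $k'$ are independent and uniform on $[q_-,q_+]$ and $[0,\pi]$, respectively. An interval of zero length is read as a point mass.*

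*Proof.* At least one of $e_\pm$ is infinite. It suffices to prove the claims along a further subsequence of any subsequence. Extend $\psi=|s\rangle$ by zero to the infinite lattice, and let $\hat e=E_s-V$. Then $\|\hat e\psi\|\le B$, and $(\mathcal K-\hat e)\psi$ vanishes on the chain.

*Step 1: the energy shell.* The functions $\langle\psi,e^{it\hat e}U^l\psi\rangle$ are uniformly Lipschitz in $t$, so a subsequence converges for all $t$ and $l$. The limit is positive definite, because $\|[e^{it\hat e},U^l]\|\le|tl|\Delta_1\to0$. By Bochner's theorem there is a probability measure $\mu(de,dk)$ such that

$$
\langle\psi,a(\hat e)U^l\psi\rangle\to\int a(e)e^{ilk}\,d\mu
$$

for $a\in C_c^\infty$ and for $a=1$. Its $e$-marginal is the weak limit of the distribution of $\hat e$, and is supported in $[e_-,e_+]$.

For $a\in C_c^\infty$, the vector $a(\hat e)U^l\psi$ is eventually supported in the chain. This holds for $l\ge0$ if $e_-=-\infty$, and for $l\le0$ if $e_+=\infty$. The vector is then orthogonal to $(\mathcal K-\hat e)\psi$, so

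$$
\int a(e)e^{-ilk}[\varepsilon(k)-e]\,d\mu=0 .
$$

Complex conjugation supplies the other sign of $l$. Hence $\mu$ is supported on $e=\varepsilon(k)$. Replacing $k$ by $|k|$, we regard $\mu$ as a measure on $[q_-,q_+]$.

*Step 2: the ends.* Choose $R\to\infty$ with $\xi R\to0$ and $R/D\to0$.

If $e_+<\infty$, apply Lemma 1 with $d=\Delta_1$ and $L=\lceil R/\Delta_1\rceil$, which is eventually at most $N$. The error in Eq. (13) is $o(\Delta_1)$. All but an arbitrarily small part of the weight of $\psi$ lies where $\hat e$ is bounded. There, by Eq. (4), the cutoff tends to one and the steps are $\Delta_1[1+o(1)]$. Thus

$$
\tilde G\,c_{s1}^2/\Delta_1\to\int\cos k\,d\mu\ \ge0. \tag{15}
$$

If $e_->-\infty$, apply Lemma 1 to the reversed chain, with energies shifted by $D$. Take $L=\lceil R/\Delta_{N-1}\rceil$ and $d=2\Delta_{N-1}$. By Eq. (4), the last $L$ steps are at most $d$. They add up to $o(D)$, so $L\le N$. The steps of the reversed chain are negative, and the same argument gives

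$$
\int\cos k\,d\mu\le0. \tag{16}
$$

*Step 3: a virial identity.* Let $a\in C_c^\infty$ be real and vanish at whichever of $e_\pm$ is finite. Put $a_n=a(\hat e_n+\zeta)$, with $\zeta\to0$ chosen so that $a_1=a_{N+1}=0$. The operator $Z=aU-U^*a$ is antisymmetric, and $Z\psi$ is supported in the chain. Therefore

$$
\langle\psi,[\mathcal K+V,Z]\psi\rangle=2\langle(\mathcal K-\hat e)\psi,Z\psi\rangle=0 .
$$

Let $\Delta$ be the step at a site of the chain where $|\hat e|\le B$. By Eq. (4), in operator norm,

$$
[V,Z]=\Delta(aU+U^*a)+o(\Delta),\qquad [U^l,a]=l\Delta\,a'(\hat e)U^l+o(\Delta).
$$

Also $\|[U^l,a]\|$ is at most $|l|\Delta$ times a constant depending on $a$. Since $\sum_llj_l<\infty$, we may sum over $l$. Dividing by $2\Delta$ and passing to the limit gives $\int[a'(e)\varepsilon'(k)\sin k+a(e)\cos k]\,d\mu=0$, that is,

$$
\int\frac{d}{dk}\big[a(\varepsilon(k))\sin k\big]\,d\mu=0. \tag{17}
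$$

*Step 4: uniformity.* Suppose $q_-<q_+$. The bracket in Eq. (17) can be any function in $C_c^\infty(q_-,q_+)$. So $\mu$ is a constant multiple of $dk$ on the open interval. This part contributes zero to Eq. (17) for every allowed $a$, because the bracket vanishes at both endpoints. Only atoms at the endpoints remain to be excluded.

At an endpoint in $(0,\pi)$, take $a$ supported near the corresponding energy, with $a=0$ and $a'=1$ at that energy. Since $\varepsilon'\sin k>0$, there is no atom.

At an endpoint $0$ or $\pi$, take $a$ supported near the corresponding energy and equal to one there. This excludes an atom except in two cases where such an $a$ is not allowed: $e_+=B$ with an atom at $\pi$, and $e_-=0$ with an atom at $0$. In both cases the continuous part is uniform on $[0,\pi]$ and contributes nothing to $\int\cos k\,d\mu$. Equations (15) and (16), respectively, then exclude the atom.

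Hence $\mu$ is uniform on $[q_-,q_+]$. For $e_+<\infty$, claim (i) now follows from Eq. (15) and Lemma 1. For $e_+=\infty$, it follows from Lemma 2.

*Step 5: the jump distribution.* Give the pair $(n,r)$ the probability $c_{sn}^2c_{rn}^2$, and write

$$
E_s-E_r=\hat e_n-(E_r-V_n).
$$

The first term converges in distribution to $\varepsilon(k)$.

Sites within a fixed distance of either end carry vanishing weight. If $q_-<q_+$, this holds because the limiting distribution of $\hat e$ has no atoms. If $q_-=q_+$, then $\mu$ is concentrated at $0$ or $\pi$. In that case $\|(U\mp1)\psi\|\to0$, and the claim follows because $\psi$ vanishes outside the chain.

Along any sequence of sites $n$ receding from both ends, translate $n$ to the origin. Then $H-V_n$, extended by zero, converges to $\mathcal K$ on finitely supported vectors. These form a core, so the convergence holds in the strong resolvent sense (Ref. [15], Theorem VIII.25). The conditional distribution of $E_r-V_n$ therefore converges to that of $\varepsilon(k')$. The limit does not depend on the sequence of sites, which proves (ii). ∎

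Near the trap, Lemma 3 leads to a jump process on $E\ge0$ with generator

$$
(\mathcal A\Phi)(E)=\big\langle w(\omega)\,[\Phi(E-\omega)-\Phi(E)]\big\rangle_E .
$$

Here $\omega=\varepsilon(k)-\varepsilon(k')$, and the average is over $k\in[0,q(E)]$ and $k'\in[0,\pi]$. Let $p(E)=\langle\omega w(\omega)\rangle_E$. This function is continuous. For $E\ge B$, symmetrizing in $k,k'$ and using $w(\omega)-w(-\omega)=S(\omega)$ for $\omega>0$ gives $p(E)=Q$.

Lemma 3 holds for arbitrary sequences of states, and Eq. (6) makes $\omega w(\omega)$ uniformly integrable. Hence, for every $\Phi\in C_c[0,\infty)$,

$$
\max_s\Big|\frac{c_{s1}^2}{\Delta_1}-\kappa(E_s)\Big|\to0,\qquad
\max_s\big|(\mathcal L\Phi)_s-(\mathcal A\Phi)(E_s)\big|\to0, \tag{18}
$$

$$
\max_{E_s\le D-\sqrt D}|p_s-p(E_s)|\to0,\qquad
\liminf\ \min_{E_s\ge D-2\sqrt D}p_s>0. \tag{19}
$$

For the last statement, note that these states have $k$ uniform on $[q_-,\pi]$. Pairs with $k'<q_-$ have $\omega>0$. The remaining pairs symmetrize to $|\omega|S(|\omega|)/2$. The limiting cooling power is thus positive for every $q_-\in[0,\pi]$, and it is continuous in $q_-$.

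Let $\nu$ be the probability measure $\delta_0$ for $T=0$, and the one proportional to $q(E)e^{-E/T}dE$ for $T>0$.

**Lemma 4.** *A finite positive measure on $[0,\infty)$ that annihilates $\mathcal A\Phi$ for all $\Phi\in C_c[0,\infty)$ is a multiple of $\nu$. Moreover, $\int p\,d\nu=0$ and $\int\kappa\,d\nu=1/G_T$.*

*Proof.* The jump rates are bounded. By dominated convergence the hypothesis extends to all bounded continuous $\Phi$, so the measure is stationary.

At $T=0$, take $\Phi$ bounded and strictly increasing. Then $\mathcal A\Phi$ is negative for $E>0$ and zero at $E=0$, so the measure is concentrated at zero. Also $p(0)=0$ and $\kappa(0)=1/G_0$.

For $T>0$, let $\rho$ be the probability density of $\varepsilon(k')$. The rate density for a jump from $E>0$ to $E'$ is

$$
\frac{\pi\,w(E-E')}{q(E)}\int_0^\infty\rho(E-x)\rho(E'-x)\,dx .
$$

Multiplied by $q(E)e^{-E/T}$, this is symmetric in $E$ and $E'$. So $\nu$ is reversible, and $\int p\,d\nu=0$.

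The density is positive for $E'>0$ and $0<|E-E'|<B$. From $E=0$ the density is $w(-E')\rho(E')$, which is positive on $(0,B)$. Every nonzero stationary measure therefore charges every set of positive Lebesgue measure, and no two such measures are mutually singular. If there were two distinct stationary probabilities, the positive and negative parts of their difference would be stationary and mutually singular. Hence $\nu$ is unique.

Finally, $\int_0^\infty q(E)e^{-E/T}dE=T\int_0^\pi e^{-\varepsilon(k)/T}dk$, which gives Eq. (9). ∎

### D. Proof of the harvesting law

We treat $\gamma\ge0$ at once, with $\theta=t_d$ at $\gamma=0$. Write $M[f]=\bar\tau^{-1}\sum_sm_sf_s$ for the average over the life of the exciton.

*Energy balance.* By Lemma 2, for any $R\ge4B$,

$$
\Gamma\sum_sm_sc_{s1}^2E_s\le R+C\,\bar\tau\,\Gamma\Delta_1^2/R^3. \tag{20}
$$

With $R=D^{3/4}$ and Eq. (10), the right side is $o(D)+o(W_0\bar\tau)$.

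Put $\sigma=\gamma/(W_0Q)$. Since $\sigma D=\gamma t_d$ is bounded, $\sigma\to0$. In Eq. (7) take $\Phi(E)=(1-e^{-\sigma E})/\sigma$, read as $E$ when $\sigma=0$. Taylor's formula and Eq. (6) give

$$
\gamma\Phi(E_s)-W_0(\mathcal L\Phi)_s=W_0\big[Q-e^{-\sigma E_s}(Q-p_s)+O(\sigma)\big].
$$

The quenching term is bounded by Eq. (20), because $0\le\Phi(E)\le E$. The right side of Eq. (7) is $\Phi(D)+O(1)$, because $\|(H-D)|N\rangle\|\le B$. Here $\Phi(D)=W_0Q\theta$ is comparable to $D$. Thus

$$
\bar\tau\,\Big\{Q-M\big[e^{-\sigma E_s}(Q-p_s)\big]+o(1)\Big\}=Q\,\theta\,[1+o(1)]. \tag{21}
$$

The braces are bounded, so $D/(W_0\bar\tau)$ is bounded. In particular $W_0\bar\tau\to\infty$.

*The upper end.* Let $\Psi$ vanish below $D-2\sqrt D$. Let its derivative rise linearly from zero to one between $D-2\sqrt D$ and $D-\sqrt D$, and equal one above that. On the spectrum, $0\le\Psi\le2\sqrt D+B$. By Eq. (6),

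$$
-(\mathcal L\Psi)_s=\Psi'(E_s)p_s+O(D^{-1/2}).
$$

Dropping the nonnegative loss terms in Eq. (7), we find

$$
M[\Psi'(E_s)p_s]\le\frac{2\sqrt D+B}{W_0\bar\tau}+O(D^{-1/2})\to0 .
$$

By Eq. (19), the states above $D-\sqrt D$ have vanishing weight in $M$.

*The lower end.* Pass to a subsequence along which the measures $\bar\tau^{-1}\sum_sm_s\delta_{E_s}$ converge when tested on $C_c[0,\infty)$. For $\Phi$ in this space, Eq. (7) and the identity $\sum_sm_s(\gamma+\Gamma c_{s1}^2)=1$ give

$$
|M[\mathcal L\Phi]|\le\frac{2\|\Phi\|_\infty}{W_0\bar\tau}\to0 .
$$

The function $\mathcal A\Phi$ is also continuous and compactly supported. By Eq. (18) and Lemma 4, the limit measure is therefore $\alpha\nu$ for some $\alpha\in[0,1]$.

*Conclusion.* The functions $Q-p$ and $\kappa$ are continuous and supported in $[0,B]$. Equations (18) and (19) and Lemma 4 give

$$
M\big[e^{-\sigma E_s}(Q-p_s)\big]\to\alpha Q,\qquad M\big[c_{s1}^2/\Delta_1\big]\to\alpha/G_T .
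$$

By Eq. (21) and the definition of $\eta$, these limits say that

$$
\theta/\bar\tau\to1-\alpha,\qquad \eta\,t_c/\bar\tau\to\alpha .
$$

Adding them eliminates $\alpha$. With $\eta=1-\gamma\bar\tau$, we obtain $(\theta+t_c)/\bar\tau=1+\gamma t_c+o(1)$. Every subsequence has a further subsequence with this property, so it holds along the whole sequence. This proves Eqs. (11) and (12). ∎

Reference [2] uses the radiative rates $\gamma_s=\gamma_0(\sum_nc_{sn})^2\le N\gamma_0$. It defines the inverse harvesting time as the difference of the inverse survival times with and without the trap. That quantity also obeys Eq. (11), provided $N\gamma_0(t_d+t_c)\to0$. Indeed, the survival time decreases when any loss rate increases. With the trap, it therefore lies between the values (12) for $\gamma=N\gamma_0$ and for $\gamma=0$, both of which are $\simeq t_d+t_c$. Without the trap, the inverse survival time is at most $N\gamma_0$.

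### E. Linearly biased chain

For a linear bias, $t_d$ increases with $\Delta$ and $t_c$ decreases. They balance at

$$
\Delta_*=\sqrt{\frac{G_TQ\,W_0}{\Gamma N}},\qquad\text{where}\qquad t_d+t_c\simeq\tau_*=2\sqrt{\frac{G_TN}{Q\,W_0\Gamma}}. \tag{22}
$$

**Theorem 2.** *Let $N\to\infty$ with $N\Gamma/W_0\to\infty$ and $NW_0/\Gamma\to\infty$. Then, locally uniformly in $x>0$,*

$$
\frac{\tau(x\Delta_*)}{\tau_*}\to\frac12\Big(x+\frac1x\Big). \tag{23}
$$

*Moreover, $\inf_{\Delta\ge0}\tau(\Delta)\simeq\tau_*$, and any choice of bias with $\tau(\Delta)\simeq\tau_*$ satisfies $\Delta\simeq\Delta_*$. The gain over the unbiased chain obeys $\tau(0)/\tau_*\ge C^{-1}(NW_0/\Gamma)^{1/2}$.*

*Proof.* The hypotheses give $\Delta_*\to0$, $N\Delta_*\to\infty$, and eventually $\Gamma\le W_0(N-1)^2$. So Eq. (23) follows from Theorem 1. Two bounds exclude all other biases.

First, Lemma 1 with $L=N$ gives $c_{s1}^2\le C(\Delta+1/N)$ for every state. This is trivial when $\Delta+1/N>1$. Since $\eta=1$ at $\gamma=0$,

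$$
\tau(\Delta)\ge\frac1{C\,\Gamma(\Delta+1/N)}\qquad(\Delta\ge0). \tag{24}
$$

Second, use $\Phi(E)=E$ in Eq. (7), whose right side is then $H_{NN}\ge D$. Take $R=D/2$ in Eq. (20). For any concave profile with $D\ge8B$ and $\Gamma\Delta_1^2\le W_0D^3$, this gives $D\le CW_0\tau+D/2$. Hence

$$
\tau\ge\frac{D}{CW_0}. \tag{25}
$$

At $\Delta=x\Delta_*$, Eq. (24) gives $\tau/\tau_*\ge C^{-1}[x+(N\Delta_*)^{-1}]^{-1}$. For $x\ge1$ and large $N$, Eq. (25) gives $\tau/\tau_*\ge x/C$. Thus $\tau/\tau_*$ can stay bounded only if $x$ stays in a compact subset of $(0,\infty)$. There Eq. (23) applies, and its right side has its unique minimum at $x=1$. Setting $x=0$ in the first bound gives the last claim. ∎

For 50 sites, Ref. [2] distinguished three regimes: acceleration by the bias for $\Gamma\ll W_0$, an optimum for $\Gamma\sim W_0$, and monotonic slowing for $\Gamma\gg W_0$. Theorem 2 shows that this division does not persist in long chains. For every fixed ratio $\Gamma/W_0$, a sufficiently long chain has an optimal nonzero bias, and the rescaled curve (23) is the same in all cases. At the optimum, the exciton spends equal mean times descending and waiting for capture.

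### F. Concave bias

A linear profile ties the slope at the trap to the total drop. Equation (11) shows that this is wasteful, since capture needs a large slope only near the trap, while descent is fastest for a small drop. This suggests the logarithmic funnel

$$
\Delta_n=\frac{\epsilon}{1+\epsilon^2(n-1)}, \tag{26}
$$

for which $\Delta_1=\xi=\epsilon$ and, at fixed $\epsilon$, $D=\epsilon^{-1}\ln N+O(1)$.

**Theorem 3.** *Fix $S$, $T$, and $\Gamma/W_0$. For all sufficiently large $N$,*

$$
\frac{\ln N}{CW_0}\le\inf_{V\ \mathrm{concave}}\tau\le\frac{C\ln N}{W_0}.
$$

*The upper bound is attained by the profile (26) with an $\epsilon$ independent of $N$.*

*Proof.* There is an $\epsilon>0$ such that $\tau\le2(t_d+t_c)$ whenever $\Delta_1,\xi,1/D\le\epsilon$ and $\Gamma\Delta_1^2\le W_0D^2$. Otherwise, a sequence of counterexamples would contradict Theorem 1. With this $\epsilon$ in Eq. (26), the conditions hold for large $N$. Then $t_d\simeq\ln N/(\epsilon QW_0)$, while $t_c$ is independent of $N$. This proves the upper bound.

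For the lower bound, take any concave profile. If $D\ge\sqrt N$, then Eq. (25) applies for large $N$ because $\Delta_1\le D$, and it gives more than is needed.

If $D<\sqrt N$, concavity gives $\Delta_n\le D/n\le2N^{-1/2}$ for $n\ge N/2$. Lemma 1, applied to the reversed chain with $L=\lfloor N/2\rfloor$, gives $P_s(0)\le CN^{-1/2}$ for every $s$. Since $\sum_rO_{sr}=1$, the gain term in Eq. (5) is at most $W_0\|w\|_\infty\max_rP_r$. Therefore

$$
\max_sP_s(t)\le CN^{-1/2}\exp(W_0\|w\|_\infty t).
$$

Since $\sum_sc_{s1}^2=1$, the flux into the trap is at most $\Gamma\max_sP_s$. Up to the time $t_0=\ln N/(4W_0\|w\|_\infty)$, the trapped probability is thus at most $C(\Gamma/W_0)N^{-1/4}$. This tends to zero, so $\tau\ge t_0/2$ for large $N$. ∎

The logarithm has a simple interpretation. A scattering event removes an energy of the order of the bandwidth. In a logarithmic potential, this reduces the distance to the trap by a fixed factor.

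## V. Summary and concluding remarks

We have proved an asymptotic formula for the harvesting time and the yield of the biased dipolar chain, at any fixed temperature. The competition described qualitatively in Ref. [2] takes the form $\tau\simeq D/(W_0Q)+G_T/(\Gamma\Delta_1)$, with both constants given by explicit integrals.

For a linear bias, this determines the position and depth of the global minimum, and shows that the minimum exists over a range of $\Gamma/W_0$ that widens with the chain length. A logarithmic funnel reduces the harvesting time from order $N^{1/2}$ to order $\ln N$, which is the best order among concave profiles.

The results concern the Pauli equation without static disorder. We have not estimated the rate of convergence in Theorem 1, so we make no claim about its accuracy for 50 sites. Disorder, coherences at finite coupling, and nonconcave profiles require further analysis.
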